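\documentclass[11pt, reqno]{article}
\usepackage[hmargin=1.0in,vmargin=1.0in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage{cite}
\usepackage{microtype}
\usepackage{enumerate}

\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mc}{mc}
\DeclareMathOperator{\ar}{ar}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\emp}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}


\begin{document}
\title{A dichotomy for differential approximation of finite-valued CSPs}
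\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study valued constraint satisfaction problems under the differential
approximation ratio, which places the value of an assignment on the scale
between the worst and the best value of the instance.
A constant ratio was known to be achievable for binary constraints, and for
ternary constraints on two labels. The question was open for all larger arities
and domains.
We show that, on every finite domain, a constant ratio is achievable for arity
three and NP-hard to achieve for arity four.
Both results are cases of a dichotomy that covers all finite-valued constraint
languages on all finite domains: either a deterministic polynomial-time
algorithm achieves a constant differential ratio, or every constant ratio is
NP-hard.
The dividing line is decidable. It is the existence of a non-negative polynomial
that vanishes to high order in a finite-dimensional cone attached to the language.
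\end{abstract}

\section{Introduction}

Many discrete optimisation problems, among them \textsc{Max-Cut},
\textsc{Max-$k$-Sat}, and the optimisation of a polynomial of bounded degree
over the hypercube, ask for a labelling of variables that optimises a sum of
functions with few arguments each. This is the \emph{valued constraint
satisfaction problem} (VCSP). Fixing the set of functions that may occur, the
\emph{constraint language}, singles out one such problem, and one would like to
read off its complexity from the language. All functions in this paper take
finite rational values.

For exact solvability, Thapper and \v{Z}ivn\'y proved that every language is
either solved by the basic linear programming relaxation (BLP) or
NP-hard~\cite{tz16}. Much is also known about the standard approximation ratio.
Khanna et al.\ classified the languages of Boolean predicates~\cite{kstw01},
Raghavendra showed that one semidefinite relaxation is optimal for maximisation
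under the unique games conjecture~\cite{rag08}, and constant-factor
approximation for minimisation was studied in~\cite{dkm18}.

The standard ratio changes when a constant is added to the objective function,
and so it separates problems that are otherwise the same, such as
\textsc{Max-Cut} and \textsc{Min-UnCut}. The \emph{differential ratio} of a
solution $\tup{x}$ to the problem of maximising $f$ is
\[
\frac{f(\tup{x})-\min f}{\max f-\min f}\,,
\]
which is invariant under such changes. It has a long history in combinatorial
optimisation~\cite{adp80,dp96} and is a customary measure in non-linear
programming~\cite{br95,nes98}. Results on the standard ratio do not determine
it, since $\max f-\min f$ may be a vanishing fraction of the total weight of an
instance.

Differential approximation of satisfiability problems was studied by Bazgan and
Paschos~\cite{bp03} and by Escoffier and Paschos~\cite{ep07}. The latter ruled
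out a constant ratio for \textsc{Max-Sat} with clauses of unbounded length.
For bounded arity, write $k$-CSP-$q$ for the VCSP with arbitrary constraints of
arity at most $k$ on $q$ labels. Nesterov's algorithm for quadratic
programming~\cite{nes98} gives a constant ratio for $2$-CSP-$2$. Culus and
Toulouse extended this to $3$-CSP-$2$ and to $2$-CSP-$q$ for all $q$, and left
open whether a constant ratio exists for $k=3$ and $q\geq 3$, or for any
$k\geq 4$~\cite{ct18,ct24}. On instances with $n$ variables, they obtained the
ratios $\Omega(n^{-\lfloor k/2\rfloor})$ for $q=2$ and
$\Omega(n^{-k+\lceil\log_{\Theta(q)}k\rceil})$ for $q\geq 3$~\cite{ct24}.
For $q=2$, a randomised algorithm of He, Li, and Zhang achieves
$\Omega(n^{1-k/2})$~\cite{hlz13}. The hardness results recorded in~\cite{ct24}
exclude only ratios above a constant that depends on $k$ and $q$~\cite{chan16}.

\subsection{Contributions}

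We settle the question of Culus and Toulouse. Unless P${}={}$NP, the problem
$k$-CSP-$q$ has a constant differential ratio if, and only if, $k\leq 3$
(Corollary~\ref{cor:kcsp}). For $k=3$ we obtain the ratio $\Omega(q^{-3})$, and
for all fixed $k$ and $q$ we obtain $\Omega(n^{1-\lfloor k/2\rfloor})$.

Our main result, Theorem~\ref{thm:main}, answers the same question for every
finite-valued constraint language on every finite domain. To a language we
attach a finite-dimensional cone of polynomials, which describe how the value of
an assignment responds to random noise. We call a non-zero polynomial in this
cone a \emph{flat valley} if it is non-negative and vanishes, together with its
first two derivatives, wherever the noise erases the assignment completely.
A language without a flat valley has a constant differential ratio, and one
algorithm works for all such languages of a given domain and arity. For a
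language with a flat valley, every constant ratio is NP-hard. The language need
not contain constants, unary functions, or negations, and the unique games
conjecture is not used.

The criterion is decidable. It reduces to a condition on Fourier coefficients
for Boolean languages, and for languages closed under the shifts of an Abelian
group. It is not simply a condition on the degree. For example, maximising the
number of satisfied equations $x_1+\dots+x_k\equiv c\pmod q$ has a constant
differential ratio precisely when $k$ is prime or coprime to $q$.

We rely on two earlier results. The algorithm calls the procedure of Alon and
Naor for bilinear forms~\cite{an06}. The hardness proof starts from the theorem
of Bhaskara and Vijayaraghavan on the $\infty\to p$ norm of a
matrix~\cite{bv11}. The hardness of $4$-CSP-$2$ follows quickly from their
theorem once one observes that $\|M\tup{x}\|_4^4$ is a non-negative quartic.
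Our classification shows that objective functions of this kind are the only
obstruction to a constant ratio in any language.

\section{Preliminaries}

\subsection{Valued CSPs}

We fix a finite \emph{domain} $D$ of $q\geq 2$ \emph{labels}.

\begin{definition}
A \emph{weighted relation} of arity $k=\ar(\phi)\geq 1$ is a function
$\phi:D^k\to\Q$. A \emph{language} is a finite set $\Gamma$ of weighted
relations. An \emph{instance} of $\VCSP(\Gamma)$ on a set $V$ of variables is a
function
\[
f(\tup{x})=\sum_i w_i\,\phi_i(\tup{x}_{S_i}),\qquad \tup{x}\in D^V,
\]
given by a list of \emph{constraints} $\phi_i(\tup{x}_{S_i})$ with
$\phi_i\in\Gamma$, scopes $S_i\in V^{\ar(\phi_i)}$, and rational weights
$w_i\geq 0$. The task is to maximise $f$.
\end{definition}

A variable may be repeated in a scope, and a constraint may be repeated in the
list. An instance is \emph{unweighted} if all its weights are $1$.

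\begin{definition}
Let $\diam(f)=\max f-\min f$. An assignment $\tup{x}$ is
\emph{$\rho$-approximate} if $f(\tup{x})-\min f\geq\rho\diam(f)$. The problem
$\VCSP(\Gamma)$ is \emph{approximable within $\rho$} if a deterministic
polynomial-time algorithm finds a $\rho$-approximate assignment for each of its
instances.
\end{definition}

Minimisation over $\Gamma$ is the same problem as maximisation over
$\{-\phi\mid\phi\in\Gamma\}$, so our results cover both.

We always take $\Gamma$ to be closed under identifying arguments. Passing to
this closure keeps $\Gamma$ finite and leaves the set of objective functions
unchanged, and it lets us rewrite any constraint so that its scope has no
repeated variables. We write $r\geq 2$ for an upper bound on the arities in
$\Gamma$. Unless stated otherwise, constants may depend on $\Gamma$.

For a graph $G$, let $\mc(G)$ be the largest fraction of its edges that lie in
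one cut. We will use the following two theorems.

\begin{theorem}[\cite{almss98,py91}]\label{thm:maxcut}
There are rationals $0<\beta<\alpha\leq 1$ for which it is NP-hard to
distinguish graphs with $\mc(G)\geq\alpha$ from graphs with $\mc(G)\leq\beta$.
\end{theorem}

\begin{theorem}[\cite{an06}]\label{thm:an}
There are an absolute constant $\kappa>0$ and a deterministic polynomial-time
algorithm that, given $M\in\Q^{N\times N}$, finds $\tup{s},\tup{t}\in\{-1,1\}^N$
such that $\tup{s}^{\top}M\tup{t}\geq\kappa\,|\tup{y}^{\top}M\tup{z}|$ for all
$\tup{y},\tup{z}\in[-1,1]^N$.
\end{theorem}

\subsection{Noise Polynomials}

Let $\Delta\subseteq\R^D$ be the simplex of probability distributions on $D$,
with vertices $e_a$ for $a\in D$. Let $\cA$ and $\cT$ be the sets of vectors in
$\R^D$ whose entries sum to $1$ and to $0$, respectively. The \emph{multilinear
extension} of a function $\phi$ on $D^k$ is
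\[
\hat\phi(y_1,\dots,y_k)=\sum_{\tup{a}\in D^k}\phi(\tup{a})\,y_1(a_1)\cdots y_k(a_k),
\qquad y_1,\dots,y_k\in\R^D.
\]
On $\Delta^k$, this is the expected value of $\phi$ when the arguments are drawn
independently. Hence, if $f$ is an instance whose scopes have no repeated
variables, then
\begin{equation}\label{eq:ext}
\hat f(\tup{y})=\sum_i w_i\,\hat\phi_i(\tup{y}_{S_i})
\end{equation}
holds on $\Delta^V$. Both sides are polynomials, so it also holds on $\cA^V$.

\begin{definition}\label{def:noise}
A \emph{noise polynomial} of $\Gamma$ is a function of
$Y=(Y_b)_{b\in D}\in\cA^D$ of the form
\begin{equation}\label{eq:noise}
P(Y)=c+\sum_{\phi\in\Gamma}\ \sum_{\tup{a}\in D^{\ar(\phi)}}
\lambda_{\phi,\tup{a}}\,\hat\phi(Y_{a_1},\dots,Y_{a_{\ar(\phi)}})\,,
\end{equation}
where $c$ is real and the $\lambda_{\phi,\tup{a}}$ are non-negative reals.
\end{definition}

A point $Y\in\Delta^D$ describes the noise that independently replaces each
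occurrence of a label $b$ by a sample from $Y_b$. When all $Y_b$ equal the same
$\mu$, the outcome does not depend on the original assignment. We expand
polynomials around these points. For $\mu\in\cA$ and $H\in\cT^D$, write
$\mu+tH=(\mu+tH_b)_{b\in D}$ and
\[
P(\mu+tH)=\sum_{d=0}^r t^d\,P_d(\mu;H)\,.
\]
Each $P_d$ is a polynomial on $\cA\times\cT^D$ of degree at most $r$ that is
homogeneous of degree $d$ in $H$.

\begin{definition}[Flat valley]
A \emph{flat valley} of $\Gamma$ is a non-zero noise polynomial $P$ that is
non-negative on $\Delta^D$ and for which $P_0$, $P_1$, and $P_2$ are identically
zero.
\end{definition}

\begin{example}\label{ex:xor}
Let $D=\{-1,1\}$, and let $\chi(y)=y(1)-y(-1)$. The multilinear extension of
$x_1x_2x_3x_4$ is $\chi(y_1)\chi(y_2)\chi(y_3)\chi(y_4)$. If $\Gamma$ contains
both $x_1x_2x_3x_4$ and $-x_1x_2x_3x_4$, then $\chi(Y_1-Y_{-1})^4$ is a flat
valley of $\Gamma$.
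\end{example}

\begin{lemma}\label{lem:leading}
Let $P$ be a non-zero noise polynomial that is non-negative on $\Delta^D$, and
let $d$ be least such that $P_d\neq 0$. Then, $d$ is even and $P_d\geq 0$ on
$\Delta\times\cT^D$.
\end{lemma}

\begin{proof}
If $\mu\in\Delta$ has positive entries and $H\in\cT^D$, then
$\mu+tH\in\Delta^D$ for small $t$. Therefore
$P_d(\mu;H)=\lim_{t\downarrow 0}t^{-d}P(\mu+tH)\geq 0$, and by continuity this
holds for all $\mu\in\Delta$. If $d$ were odd, then $P_d(\mu;-H)=-P_d(\mu;H)$
would force $P_d$ to vanish on $\Delta\times\cT^D$, and hence identically.
\end{proof}

\subsection{Reversible Weighted Relations}

Weights are non-negative, but some constraints can in effect be subtracted.

\begin{definition}
A $k$-ary $\phi\in\Gamma$ is \emph{reversible} if there is an instance $g$ of
$\VCSP(\Gamma)$ on the variables $x_1,\dots,x_k$ such that $\phi+g$ is constant.
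We call $g$ a \emph{reversal} of $\phi$.
\end{definition}

The next lemma shows that reversibility can be tested by a linear program.

\begin{lemma}\label{lem:rev}
A weighted relation $\phi\in\Gamma$ is reversible if, and only if, there are
reals $\lambda_\psi\geq 0$ with $\lambda_\phi>0$ such that
$\sum_{\psi\in\Gamma}\lambda_\psi\hat\psi(\mu,\dots,\mu)$ is constant for
$\mu\in\Delta$. In particular, if (\ref{eq:noise}) is a flat valley and
$\lambda_{\phi,\tup{a}}>0$, then $\phi$ is reversible.
\end{lemma}

\begin{proof}
If $\phi+g$ is constant, then evaluating its multilinear extension at
$(\mu,\dots,\mu)$ by (\ref{eq:ext}) gives the required identity.

Conversely, suppose that the $\lambda_\psi$ exist. They are subject to linear
conditions with rational coefficients, so we can take them rational. The
instance
\[
F(x_1,\dots,x_r)=\sum_{\psi\in\Gamma}\lambda_\psi\sum_{\pi}
\psi(x_{\pi(1)},\dots,x_{\pi(\ar(\psi))})\,,
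\]
where $\pi$ ranges over the permutations of $\{1,\dots,r\}$, is a symmetric
function, and $\hat F(\mu,\dots,\mu)$ equals a constant $c$ on $\Delta$. The
homogeneous polynomial
$\sum_{\tup{a}\in D^r}(F(\tup{a})-c)\,\mu(a_1)\cdots\mu(a_r)$ then vanishes on
$\Delta$, so it is zero. By symmetry, its coefficients are positive multiples of
the numbers $F(\tup{a})-c$. Thus $F$ is constant. The constraint
$\phi(x_1,\dots,x_k)$ occurs in $F$ with weight $\lambda_\phi>0$. Deleting this
occurrence, dividing by $\lambda_\phi$, and substituting $x_1$ for
$x_{k+1},\dots,x_r$ gives a reversal of $\phi$.

The last claim follows from $P_0=0$, with
$\lambda_\psi=\sum_{\tup{a}}\lambda_{\psi,\tup{a}}$.
\end{proof}

\begin{lemma}\label{lem:difference}
Let $g(x_1,\dots,x_k)$ be a real linear combination of constraints whose
weighted relations are reversible, and let $a,b\in D$. Then,
$\hat g(Y_a-Y_b,\dots,Y_a-Y_b)$ is a noise polynomial.
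\end{lemma}

\begin{proof}
Using reversals, each of $g$ and $-g$ can be written as a constant plus a
non-negative combination of constraints, with no repeated variables in any
scope. By (\ref{eq:ext}), both $\hat g(Y_{a_1},\dots,Y_{a_k})$ and its negative
are noise polynomials for every $\tup{a}\in D^k$. The claim follows by expanding
multilinearly.
\end{proof}

\section{Flat Valleys and Differential Approximability}

This section contains the two halves of the dichotomy. We begin with the
algorithm.

\subsection{Languages without a Flat Valley}

The algorithm has two parameters: a non-empty finite set $U$ of rational points
of $\Delta$, and a rational $\eta>0$ such that $\mu(a)\geq 2\eta$ for all
$\mu\in U$ and $a\in D$. Let $\Pi$ be the orthogonal projection of $\R^D$ onto
$\cT$, which subtracts the mean from every entry, and let
\[
B=\{\eta\,\Pi z\mid z\in[-1,1]^D\}\,.
\]
This is a convex neighbourhood of $0$ in $\cT$ with $B=-B$, and
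$\mu+B\subseteq\Delta$ for all $\mu\in U$. For an instance $f$ and
$\tup{h}\in\cT^V$, write
\[
\hat f\big((\mu+th_v)_{v\in V}\big)-\min f=\sum_{d=0}^r t^d f_d(\mu;\tup{h})\,.
\]
The unknown number $\min f$ appears only in $f_0$. For $2\leq\ell\leq r$, let
\[
J_\ell(f)=\max\{\,|f_d(\mu;\tup{h})|\ :\ \mu\in U,\ \tup{h}\in B^V,\ 0\leq d\leq\ell\,\}\,.
\]
The dichotomy needs only $\ell=2$.

\begin{lemma}\label{lem:alg}
There is a deterministic polynomial-time algorithm that, given an instance $f$
on $n$ variables, finds an assignment $\tup{x}$ with
\[
f(\tup{x})-\min f\ \geq\ c_r\,(qn)^{1-\ell/2}J_\ell(f)\,,
\]
where $c_r>0$ depends only on $r$.
\end{lemma}

The proof combines two known techniques: the reduction of a multilinear form to
a bilinear one~\cite{kn08,hlz13}, and the extraction of a coefficient by
interpolating between noise rates, as used for instance in~\cite{bmo15}.

\begin{proof}
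Let $N=qn$. We carry out two steps for every $\mu\in U$ and $0\leq d\leq\ell$,
and return the best assignment found.

The first step finds $\tup{h}\in B^V$ that approximately maximises
$|f_d(\mu;\tup{h})|$. The substitution $h_v=\eta\,\Pi z_v$ turns
$f_d(\mu;\cdot)$ into a homogeneous polynomial $F(\tup{z})$ of degree $d$ on
$[-1,1]^N$. For $d=0$ any point maximises $|F|$, and for $d=1$ the vector of
signs of the coefficients does. Let $d\geq 2$, let $\tup{z}^*$ maximise $|F|$,
and let $M$ be the symmetric $d$-linear form with
$M(\tup{z},\dots,\tup{z})=F(\tup{z})$.

Let $\mathcal{H}$ be the list of rows of a Sylvester--Hadamard matrix of order
between $N$ and $2N$, truncated to $N$ columns. The columns are orthogonal, so
for every $\tup{u}\in\R^N$ the average of $(\tup{u}^\top\tup{z})^2$ over
$\tup{z}\in\mathcal{H}$ is $\|\tup{u}\|_2^2$. Some $\tup{z}\in\mathcal{H}$
therefore has
$|\tup{u}^\top\tup{z}|\geq\|\tup{u}\|_2\geq|\tup{u}^\top\tup{z}^*|/\sqrt N$.
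Thus the last $d-2$ arguments of $M(\tup{z}^*,\dots,\tup{z}^*)$ can be replaced,
one at a time, by members of $\mathcal{H}$, at the cost of a factor $\sqrt N$ in
absolute value each time. We try all $|\mathcal{H}|^{d-2}$ choices and apply
Theorem~\ref{thm:an} to the first two arguments. This yields
$\tup{z}^1,\dots,\tup{z}^d\in\{-1,1\}^N$ with
$M(\tup{z}^1,\dots,\tup{z}^d)\geq\kappa N^{1-d/2}|F(\tup{z}^*)|$. By the
polarisation identity
\[
M(\tup{z}^1,\dots,\tup{z}^d)=\frac{d^d}{d!}\E_{\varepsilon\in\{-1,1\}^d}
\Big[\varepsilon_1\cdots\varepsilon_d\,
F\Big(\frac{\varepsilon_1\tup{z}^1+\dots+\varepsilon_d\tup{z}^d}{d}\Big)\Big],
\]
one of the $2^d$ points on the right has
$|F|\geq\kappa\,d!\,d^{-d}N^{1-d/2}|F(\tup{z}^*)|$. Let $\tup{h}$ correspond to
this point.

In the second step, consider $p(t)=\hat f((\mu+th_v)_v)-\min f$. This polynomial
has degree at most $r$, and it is non-negative on $[0,1]$ because $\hat f$ is an
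expected value of $f$ there. Its coefficient $f_d(\mu;\tup{h})$ is a fixed
linear combination of $p(0),p(1/r),\dots,p(1)$. Hence
$\max_j p(j/r)\geq c'_r|f_d(\mu;\tup{h})|$, where $c'_r>0$ depends only on $r$.
For each $j$, the method of conditional expectations finds an assignment with
$f(\tup{x})\geq\hat f((\mu+\frac jr h_v)_v)$, that is, with
$f(\tup{x})-\min f\geq p(j/r)$.
\end{proof}

It remains to compare $J_\ell(f)$ with $\diam(f)$. We group the variables by
their labels in an optimal assignment, which reduces instances of every size to
one finite-dimensional cone. This device is familiar from the study of
fractional polymorphisms, cf.~\cite[Lemma~2]{tz15}.

\begin{theorem}\label{thm:easy}
Let $2\leq\ell\leq r$. Assume that no non-zero noise polynomial $P$ of $\Gamma$
is non-negative on $\Delta^D$ and has $P_0=\dots=P_\ell=0$. Then,
$\VCSP(\Gamma)$ is approximable within $\Omega(n^{1-\ell/2})$ on instances with
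$n$ variables. In particular, if $\Gamma$ has no flat valley, then
$\VCSP(\Gamma)$ is approximable within a positive constant.
\end{theorem}

\begin{proof}
Choose $U$ so that no non-zero polynomial of degree at most $r$ on $\cA$
vanishes on $U$. This is possible because these polynomials form a
finite-dimensional space, and none of its non-zero members vanishes at all
rational points of $\Delta$ with positive entries. For a noise polynomial $P$,
let
\[
J_\ell(P)=\max\{\,|P_d(\mu;H)|\ :\ \mu\in U,\ H\in B^D,\ 0\leq d\leq\ell\,\}\,.
\]
This is a continuous function of $P$. By the choice of $U$, and since $B$ is a
neighbourhood of $0$, it vanishes only if $P_0=\dots=P_\ell=0$.

The noise polynomials form a finitely generated cone, which is therefore closed,
and $\max_{\Delta^D}|P|$ is a norm on its linear span. So the set $\mathcal{K}$
of noise polynomials that are non-negative on $\Delta^D$ and have maximum $1$
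there is compact. By assumption, $J_\ell$ is positive on $\mathcal{K}$. Hence
there is $\gamma>0$ such that
\begin{equation}\label{eq:compact}
J_\ell(P)\ \geq\ \gamma\max_{\Delta^D}P
\end{equation}
for every noise polynomial $P$ that is non-negative on $\Delta^D$.

Let $f$ be an instance with an optimal assignment $\tup{x}^*$, and put
\begin{equation}\label{eq:collapse}
P(Y)=\hat f\big((Y_{x^*_v})_{v\in V}\big)-\min f\,.
\end{equation}
By (\ref{eq:ext}), this is a noise polynomial. It is non-negative on $\Delta^D$,
and it takes the value $\diam(f)$ at $Y=(e_b)_{b\in D}$. Moreover,
$P_d(\mu;H)=f_d(\mu;(H_{x^*_v})_v)$. Therefore
$J_\ell(f)\geq J_\ell(P)\geq\gamma\diam(f)$ by (\ref{eq:compact}), and
Lemma~\ref{lem:alg} completes the proof.
\end{proof}

\subsection{Languages with a Flat Valley}

We reduce from the maximisation of a sum of $d$th powers of linear forms over
the cube. The constants $\alpha$ and $\beta$ are those of
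Theorem~\ref{thm:maxcut}.

\begin{lemma}\label{lem:powers}
For every even $d\geq 4$ there is a rational $0<\theta<1$ with the following
property. Given a graph $G$ with $n$ vertices, none of them isolated, and an
integer $m\geq 1$, one can construct in time $n^{O(m)}$ a polynomial
\[
Q(\tup{s})=\sum_j\omega_j\,L_j(\tup{s})^d,\qquad
L_j(\tup{s})=\sum_{i=1}^{N}L_{ji}\,s_i,\qquad N=n^m,
\]
with rational data satisfying $\omega_j\geq 0$, $\sum_j\omega_j\leq 3^m$, and
$\sum_i|L_{ji}|\leq 1$, such that:
\begin{itemize}
\item if $\mc(G)\geq\alpha$, then $Q(\tup{s})\geq 1$ for some $\tup{s}\in\{-1,1\}^N$;
\item if $\mc(G)\leq\beta$, then $Q(\tup{s})\leq\theta^m$ for all $\tup{s}\in[-1,1]^N$.
\end{itemize}
\end{lemma}

Lemma~\ref{lem:powers} is a version of the result of Bhaskara and
Vijayaraghavan~\cite{bv11}. Since we need bounds on the coefficients, we include
a proof. It follows their plan of a \textsc{Max-Cut} gadget and tensor powers.

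\begin{proof}
Fix an integer $C>2$ such that $\beta'=\beta+2/(C-2)$ is less than $\alpha$. Let
$(u,v)\sim G$ denote a uniformly random edge with a random orientation, and let
$\pi$ be the distribution of $u$. Define
\[
Q_0(\tup{s})=\E_{(u,v)\sim G}\Big(\frac{s_u-s_v}{2}\Big)^d
+C\E_{u,v\sim\pi}\Big[\Big(\frac{s_u+s_v}{2}\Big)^d+\Big(\frac{s_u-s_v}{2}\Big)^d\Big],
\]
where $u$ and $v$ are independent in the second term. At a vector of signs,
$Q_0$ equals $C$ plus the fraction of edges in the corresponding cut. We claim
that if $\mc(G)\leq\beta$, then
\begin{equation}\label{eq:base}
Q_0(\tup{s})\leq(C+\beta')\E_{u\sim\pi}s_u^d\qquad\text{for all }\tup{s}\in\R^n.
\end{equation}

We may assume that $\E_\pi s_u^d=1$. Let $w_u=|s_u|^{d/2}$, with mean
$\bar w\leq 1$ and variance $\sigma^2=1-\bar w^2$ under $\pi$. Since $d\geq 4$,
\[
\Big(\frac{s_u+s_v}{2}\Big)^d+\Big(\frac{s_u-s_v}{2}\Big)^d
\leq\Big(\frac{s_u^2+s_v^2}{2}\Big)^{d/2}
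\leq\Big(\frac{w_u+w_v}{2}\Big)^2,
\]
so the second expectation in $Q_0$ is at most $(1+\bar w^2)/2=1-\sigma^2/2$.
For the first expectation, cut $G$ according to whether $s_u\geq 0$. The number
$|(s_u-s_v)/2|^{d/2}$ is at most $(w_u+w_v)/2$ if the edge $uv$ is cut, and at
most $|w_u-w_v|/2$ otherwise. In both cases it is at most
\[
\bar w\cdot\mathbf{1}[uv\text{ is cut}]+\tfrac12|w_u-\bar w|+\tfrac12|w_v-\bar w|\,.
\]
By the triangle inequality in $L^2$, the first expectation is at most
$(\sqrt\beta+\sigma)^2$. Altogether,
$Q_0(\tup{s})\leq C+\beta+2\sigma-(C/2-1)\sigma^2\leq C+\beta'$, which proves
(\ref{eq:base}).

Let $\theta=(C+\beta')/(C+\alpha)$ and write
$Q_0/(C+\alpha)=\sum_j\omega_jL_j^d$, where the $L_j$ are the forms
$(s_u\pm s_v)/2$. The weights sum to $(1+2C)/(C+\alpha)\leq 3$. Now let
\[
Q=\sum_{j_1,\dots,j_m}\omega_{j_1}\cdots\omega_{j_m}\,
(L_{j_1}\otimes\dots\otimes L_{j_m})^d\,,
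\]
a polynomial in variables indexed by $m$-tuples of vertices. The bounds on the
coefficients multiply. If $\mc(G)\geq\alpha$, then the $m$th tensor power of the
sign vector of a maximum cut gives $Q\geq 1$. If $\mc(G)\leq\beta$, then
applying (\ref{eq:base}) to one tensor factor at a time gives
$Q(\tup{s})\leq\theta^m\E_{\tup{u}\sim\pi^m}s_{\tup{u}}^d$, which is at most
$\theta^m$ on the cube.
\end{proof}

\begin{theorem}\label{thm:hard}
Let $\Gamma$ have a flat valley. Then, for every $\rho>0$, it is NP-hard to
approximate $\VCSP(\Gamma)$ within $\rho$. Moreover, unless
$\mathrm{NP}\subseteq\mathrm{DTIME}(2^{(\log n)^{O(1)}})$, there is no
$0<\varepsilon<1$ for which $\VCSP(\Gamma)$ is approximable within
$2^{-(\log|f|)^{1-\varepsilon}}$, where $|f|$ is the size of the instance. Both
statements hold for unweighted instances.
\end{theorem}

\begin{proof}
Being a flat valley is a first-order condition over the reals, with rational
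parameters, on the coefficients in (\ref{eq:noise}). By Tarski's
theorem~\cite{tar51}, we can therefore fix a flat valley $P$ whose coefficients
$c$ and $\lambda_{\phi,\tup{a}}$ are real algebraic numbers. Let $d$ be least
such that $P_d\neq 0$. By Lemma~\ref{lem:leading}, $d$ is even, so $d\geq 4$.
By the same lemma, homogeneity, and compactness, there is a constant $C_1$ with
\begin{equation}\label{eq:sandwich}
0\leq P_d(\mu;H)\leq C_1\sum_{a,b\in D}H_b(a)^d
\qquad\text{for all }\mu\in\Delta,\ H\in\cT^D.
\end{equation}
The set $\Delta\times(\Delta-\Delta)^D$ has non-empty interior in
$\cA\times\cT^D$. Hence there are rational $\mu^*,\nu_b,\nu'_b\in\Delta$ such
that $c_1=P_d(\mu^*;H^*)$ is positive, where $H^*_b=\nu_b-\nu'_b$. Let $R$ be a
common denominator of their entries.

\emph{The objective function.}
Given $G$ and $m$, take $Q$ from Lemma~\ref{lem:powers}. The variables form
disjoint blocks of size $R$: one block $X_0$, and two blocks $X_{i,b}$ and
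$X'_{i,b}$ for each $1\leq i\leq N$ and $b\in D$. For an assignment $\tup{x}$
and a block $X$, let $\emp{X}=\frac1R\sum_{v\in X}e_{x_v}\in\Delta$. Define
\[
g(\tup{x})=\sum_j\omega_j\,P_d(\emp{X_0};H^j),
\qquad\text{where}\quad
H^j_b=\sum_{i=1}^N L_{ji}\,\big(\emp{X_{i,b}}-\emp{X'_{i,b}}\big)\in\cT.
\]
This function has three properties.
\begin{enumerate}
\item By (\ref{eq:sandwich}), $g\geq 0$. Also, $g(\tup{x}^0)=0$ for a constant
assignment $\tup{x}^0$, since then every $H^j$ is zero.
\item If $\mc(G)\geq\alpha$, then $\max g\geq c_1$. Indeed, take
$\tup{s}\in\{-1,1\}^N$ with $Q(\tup{s})\geq 1$. Label the blocks so that
$\emp{X_0}=\mu^*$, and so that $(\emp{X_{i,b}},\emp{X'_{i,b}})$ is
$(\nu_b,\nu'_b)$ if $s_i=1$ and $(\nu'_b,\nu_b)$ if $s_i=-1$. Then
$H^j=L_j(\tup{s})H^*$, and so $g=c_1Q(\tup{s})$.
\item If $\mc(G)\leq\beta$, then $\max g\leq C_1q^2\theta^m$. Indeed, for any
assignment we have $H^j_b(a)=L_j(\tup{s}^{a,b})$, where
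$s^{a,b}_i=\emp{X_{i,b}}(a)-\emp{X'_{i,b}}(a)\in[-1,1]$. By
(\ref{eq:sandwich}), $g\leq C_1\sum_{a,b}Q(\tup{s}^{a,b})$.
\end{enumerate}

\emph{The instance.}
By interpolation, $P_d(\mu;H)$ is a fixed rational linear combination of the
values $P(\mu+tH)$ for $t=0,1,\dots,r$. Each vector $\emp{X_0}+tH^j_b$ has the
form $\sum_v c_ve_{x_v}$, where the $c_v$ are rationals that do not depend on
$\tup{x}$ and satisfy $\sum_v|c_v|\leq 1+2r$. For such vectors, multilinearity
gives
\[
\hat\phi\Big(\sum_v c^1_ve_{x_v},\dots,\sum_v c^k_ve_{x_v}\Big)
=\sum_{v_1,\dots,v_k}c^1_{v_1}\cdots c^k_{v_k}\,\phi(x_{v_1},\dots,x_{v_k})\,.
\]
Substituting in (\ref{eq:noise}), we find that $g$ is a constant plus
$\sum_{i=1}^K w_i\psi_i$, where $\psi_1,\dots,\psi_K$ are constraints,
$K=n^{O(m)}$, and $|w_i|=O(3^m)$. Each $w_i$ is an explicit rational combination
of the fixed algebraic numbers $\lambda_{\phi,\tup{a}}$. The $w_i$ may be
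negative, but by Lemma~\ref{lem:rev} the weighted relation of every $\psi_i$ is
reversible.

Let $\Lambda$ be a positive integer that bounds the absolute values of the
weighted relations in $\Gamma$, and let $\zeta=\theta^m/(K\Lambda)$. In time
$n^{O(m)}$ we compute integers $n_i$ with $|w_i-\zeta n_i|\leq\zeta$. They
satisfy $|n_i|\leq n^{O(m)}$. Fix a reversal of each reversible weighted
relation, and let $W$ be a common denominator of all weights in these reversals.
The instance $f$ contains $Wn_i$ copies of $\psi_i$ if $n_i\geq 0$. If $n_i<0$,
it contains the reversal of the weighted relation of $\psi_i$, applied to the
scope of $\psi_i$, with weights multiplied by $W|n_i|$ and written as
multiplicities. Then $f$ is unweighted, has size $n^{O(m)}$, and differs from
$W\sum_in_i\psi_i$ by a constant. As $g(\tup{x}^0)=0$, the function
$\tilde f=\frac{\zeta}{W}(f-f(\tup{x}^0))$ satisfies
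\[
|\tilde f(\tup{x})-g(\tup{x})|\leq 2K\Lambda\zeta=2\theta^m\qquad\text{for all }\tup{x}.
\]

\emph{The gap.}
Let $\tup{x}$ be $\rho$-approximate for $f$. If $\mc(G)\geq\alpha$, then
properties 1 and 2 give
\[
\tilde f(\tup{x})\geq\rho\max\tilde f+(1-\rho)\min\tilde f\geq\rho c_1-2\theta^m.
\]
If $\mc(G)\leq\beta$, then property 3 gives
$\tilde f(\tup{x})\leq(C_1q^2+2)\theta^m$. So the rational number
$\tilde f(\tup{x})$ distinguishes the two cases as soon as
\begin{equation}\label{eq:gap}
\rho\,c_1>(C_1q^2+4)\,\theta^m.
\end{equation}
For constant $\rho$, a constant $m$ suffices, and Theorem~\ref{thm:maxcut} gives
the first statement. For the second, let $m=\lceil(\log n)^{1/\varepsilon}\rceil$.
The reduction runs in quasi-polynomial time, and
$(\log|f|)^{1-\varepsilon}=O((m\log n)^{1-\varepsilon})=o(m)$. Hence
(\ref{eq:gap}) holds for all large $n$.
\end{proof}

\section{The Classification and Its Special Cases}

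We now assemble the classification and apply it to problems from the literature.
The one remaining ingredient is that a language has no approximation scheme
unless it is exactly solvable. This comes from the reductions
in~\cite{tz16,hkp14}, provided that we keep track of the total weight.

We recall the notions involved, stated for maximisation. A \emph{unary
fractional polymorphism} of $\Gamma$ is a probability distribution $\omega$ on
maps $g:D\to D$ such that $\E_{g\sim\omega}\phi(g(\tup{a}))\geq\phi(\tup{a})$
for all $\phi\in\Gamma$ and all tuples $\tup{a}$. A language is a \emph{core} if
these distributions are all supported on permutations. A function is
\emph{expressible with constants} if it arises from an instance by fixing the
labels of some variables and maximising over some others.

\begin{theorem}[\cite{tz16,ktz15}]\label{thm:tz}
Let $\Gamma$ be a language.
\begin{enumerate}[(a)]
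\item It is decidable whether the BLP solves $\VCSP(\Gamma)$. If it does, then
optimal assignments can be found in polynomial time.
\item If it does not, then there is $D'\subseteq D$ such that restricting the
labels to $D'$ preserves the optimum of every instance, and the restriction
$\Gamma'$ of $\Gamma$ to $D'$ is a core. Moreover, there are distinct $a,b\in D'$
and functions $u$ and $h$, expressible with constants over $\Gamma'$, such that
$\arg\max u=\{a,b\}$ and $h(a,b)=h(b,a)>h(a,a)=h(b,b)$.
\item A map $D\to D$ is in the support of a unary fractional polymorphism if,
and only if, it takes optimal assignments to optimal assignments in every
instance.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:noscheme}
If the BLP does not solve $\VCSP(\Gamma)$, then there is $\rho<1$ for which it
is NP-hard to approximate $\VCSP(\Gamma)$ within $\rho$.
\end{proposition}

\begin{proof}
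We work over the core $\Gamma'$. Let $\omega$ be one of its unary fractional
polymorphisms, and consider an orbit of tuples under the group generated by the
support of $\omega$. For $\phi\in\Gamma'$, the tuples that maximise $\phi$
within the orbit form a set closed under this support, so $\phi$ is constant on
the orbit. Thus every map in the support is an \emph{automorphism}, that is, a
permutation that leaves all of $\Gamma'$ invariant.

Call an instance on the variables $z_c$, $c\in D'$, \emph{normal} if the
assignment $z_c=c$ is optimal. We view its assignments as maps $D'\to D'$. For
each map that is not optimal in some normal instance, choose one such instance,
and let $F$ be their sum. Then $F$ is normal, and a map $g$ that is optimal for
$F$ is optimal for every normal instance. Any instance becomes normal when the
variables with equal labels in an optimal assignment are identified. Hence $g$
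takes optimal assignments to optimal assignments, and by
Theorem~\ref{thm:tz}(c) it is an automorphism.

For a graph $G$ with edge set $E$, consider
$\sum_{vw\in E}\big(h(x_v,x_w)+C_2u(x_v)+C_2u(x_w)\big)$. If the constant $C_2$
is large, then changing a label outside $\{a,b\}$ to $a$ does not decrease this
sum. So its maximum is $(c_2+c_3\mc(G))|E|$ for constants $c_2$ and $c_3>0$.
Replace each occurrence of $h$ and $u$ by its defining instance, with fresh
auxiliary variables and with $z_c$ in place of each fixed label $c$, and add
$C_3|E|\cdot F$. If the constant $C_3$ is large, then every optimal assignment
is optimal for $F$. After applying an automorphism, it satisfies $z_c=c$ for all
$c$. We obtain an instance of total weight $O(|E|)$ and optimum
$(c_4+c_3\mc(G))|E|$, where $c_4$ is a constant.

The corresponding instance over $\Gamma$ has the same optimum and has diameter
$O(|E|)$. The value of a $\rho$-approximate assignment therefore determines
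$\mc(G)$ up to an additive error $O(1-\rho)$. Theorem~\ref{thm:maxcut} applies
when $\rho$ is close enough to $1$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume that $\mathrm{P}\neq\mathrm{NP}$. For every finite-valued language
$\Gamma$ on a finite domain, exactly one of the following holds.
\begin{enumerate}
\item The BLP solves $\VCSP(\Gamma)$, and optimal assignments can be found in
polynomial time.
\item The BLP does not solve $\VCSP(\Gamma)$ and $\Gamma$ has no flat valley.
Then $\VCSP(\Gamma)$ is approximable within some positive constant, and NP-hard
to approximate within some constant less than~$1$.
\item $\Gamma$ has a flat valley, and $\VCSP(\Gamma)$ is NP-hard to approximate
within any positive constant.
\end{enumerate}
Given $\Gamma$, it is decidable which case holds.
\end{theorem}

\begin{proof}
The three cases follow from Theorems~\ref{thm:easy}, \ref{thm:hard},
and~\ref{thm:tz}(a), together with Proposition~\ref{prop:noscheme}. The
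existence of a flat valley is a first-order sentence over the reals that can be
computed from $\Gamma$, so it is decidable~\cite{tar51}.
\end{proof}

\subsection{Constraints of Bounded Arity}

\begin{example}\label{ex:kcsp}
Let $\Gamma$ consist of all $\{0,1\}$-valued weighted relations of arity at most
$k$. Up to an additive constant, every weighted relation of arity at most $k$ is
a non-negative combination of these, so $\VCSP(\Gamma)$ is the problem
$k$-CSP-$q$. Constant ratios were known for $k=2$, and for $k=3$ when
$q=2$~\cite{nes98,ct18,ct24}.
\end{example}

The next corollary decides all remaining cases of Example~\ref{ex:kcsp}.

\begin{corollary}\label{cor:kcsp}
Let $k,q\geq 2$ be fixed.
\begin{enumerate}[(a)]
\item $k$-CSP-$q$ is approximable within $\Omega(n^{1-\lfloor k/2\rfloor})$ on
instances with $n$ variables.
\item $3$-CSP-$q$ is approximable within $c/q^3$, where $c>0$ is an absolute
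constant.
\item For $k\geq 4$, it is NP-hard to approximate $k$-CSP-$q$ within any
positive constant.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) By Lemma~\ref{lem:leading}, Theorem~\ref{thm:easy} applies with $r=k$ and
$\ell=2\lfloor k/2\rfloor$.

(b) We use Lemma~\ref{lem:alg} with $r=3$, $\ell=2$, $\eta=1/(2q)$, and
$U=\{\mu\}$, where $\mu$ is uniform. The vector $H_b=(e_b-\mu)/q$ equals
$\eta\,\Pi z$ for $z=2e_b-(1,\dots,1)$, so it lies in $B$. With $P$ as in
(\ref{eq:collapse}), write $P(\mu+tH)=p_0+p_1t+p_2t^2+p_3t^3$. The numbers
$|p_0|,|p_1|,|p_2|$ are at most $J_2(f)$. The value at $t=-1$ is non-negative,
so $p_3\leq 3J_2(f)$. The value at $t=q$ is $\diam(f)$. Hence
$\diam(f)\leq(1+q+q^2+3q^3)J_2(f)\leq 4q^3J_2(f)$.

(c) Every $\phi\in\Gamma$ has the reversal $1-\phi$. Let $a\neq b$, and apply
Lemma~\ref{lem:difference} to the indicator function of $(a,a,a,a)$. It shows
that $(Y_a(a)-Y_b(a))^4$ is a noise polynomial, and this is a flat valley.
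\end{proof}

\subsection{Boolean and Shift-Closed Languages}

Let $D$ be an Abelian group. A language is \emph{shift-closed} if, with each
$k$-ary $\phi$, it contains $\phi(\tup{x}+\tup{c})$ for all $\tup{c}\in D^k$.
On two labels, this means that constraints may be applied to literals. Every
$k$-ary weighted relation has a Fourier expansion in the products
$\chi_1(x_1)\cdots\chi_k(x_k)$ of characters of $D$.

\begin{definition}
A tuple $(\chi_1,\dots,\chi_k)$ of characters is \emph{paired} if
$\{1,\dots,k\}$ can be split into four parts over which the products of the
$\chi_i$ are $\sigma$, $\bar\sigma$, $\tau$, and $\bar\tau$, for non-trivial and
possibly equal characters $\sigma$ and $\tau$.
\end{definition}

For $D=\{-1,1\}$, paired tuples correspond to the monomials $\prod_{i\in S}x_i$
in which $|S|$ is even and at least four.

\begin{theorem}\label{thm:fourier}
Assume that $q=2$ or that $\Gamma$ is shift-closed. Then, $\Gamma$ has a flat
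valley if, and only if, some reversible $\phi\in\Gamma$ has a non-zero Fourier
coefficient at a paired tuple. In a shift-closed language, every weighted
relation is reversible.
\end{theorem}

\begin{proof}
The last claim holds because the sum of all shifts of $\phi$ is constant. For a
character $\chi$ and $y\in\R^D$, write $\chi(y)=\sum_ay(a)\chi(a)$.

Let $P$ be a flat valley, and let $P_d$ be its first non-zero term, so that
$d\geq 4$. Draw $\mu$ uniformly from $\Delta$ and, independently, draw each
$H_b$ from the standard Gaussian distribution on $\cT$. By
Lemma~\ref{lem:leading}, $\E P_d(\mu;H)>0$. By Lemma~\ref{lem:rev}, $P_d$ is a
linear combination of terms
\[
\prod_{i\in S}\chi_i(H_{a_i})\prod_{i\notin S}\chi_i(\mu),\qquad |S|=d,
\]
where $(\chi_1,\dots,\chi_k)$ has a non-zero coefficient in a reversible
weighted relation. Take a term with non-zero expectation. Shifting $\mu$ by
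$c\in D$ preserves its distribution and multiplies the second product by
$\prod_{i\notin S}\chi_i(c)$. So $\prod_{i\notin S}\chi_i$ is trivial. Next,
$\E[\chi(H_a)\chi'(H_b)]=0$ unless $\chi$ is non-trivial and $\chi'=\bar\chi$.
By Wick's formula for Gaussian moments, $S$ therefore splits into $d/2\geq 2$
pairs that carry conjugate non-trivial characters. Two of these pairs give four
singleton parts. The characters at all other indices have trivial product, so we
can add these indices to the first part. Thus the tuple is paired.

For the converse, first let $\Gamma$ be shift-closed. The average of
$\overline{\chi_1(c_1)\cdots\chi_k(c_k)}\,\phi(\tup{x}+\tup{c})$ over
$\tup{c}\in D^k$ is $\chi_1(x_1)\cdots\chi_k(x_k)$ times its coefficient in
$\phi$. Apply this to the paired tuple, divide by the coefficient, identify the
variables within each part, and take real parts. This writes
$\mathrm{Re}\big(\sigma(x_1)\bar\sigma(x_2)\tau(x_3)\bar\tau(x_4)\big)$ as a real
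linear combination of constraints. By Lemma~\ref{lem:difference},
$|\sigma(Y_a-Y_b)|^2\,|\tau(Y_a-Y_b)|^2$ is a noise polynomial. For $a\neq b$,
it is a flat valley.

Finally, let $D=\{-1,1\}$, and let $\phi=\sum_Sc_S\prod_{i\in S}x_i$ be the
given reversible weighted relation. Choose $S$ of the largest even size with
$c_S\neq 0$, so that $|S|\geq 4$. For $S'\subseteq S$, let $\phi_{S'}$ be the
constraint obtained from $\phi$ by substituting a new variable $z$ for every
$x_i$ with $i\notin S'$. In the sum
$\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\phi_{S'}$, the monomial indexed by
$S''$ contributes $c_{S''}z^{|S''\setminus S|}\prod_{i\in S}(x_i-z)$ if
$S''\supseteq S$, and nothing otherwise. By the choice of $S$, the sum equals
$(c_S+c'z)\prod_{i\in S}(x_i-z)$ for some $c'$. Identifying all but two of the
$x_i$ and renaming, we obtain
\[
2^{|S|-3}(c_S+c'z)(x_1-z)(x_2-z)(1-x_3z)\,,
\]
in which $x_1x_2x_3z$ has the non-zero coefficient $-2^{|S|-3}c_S$. Divide by
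this coefficient and call the result $g$. The multilinear extension of a
monomial that omits one of the four variables vanishes on $\cT^4$. Hence
Lemma~\ref{lem:difference}, applied to $g$, yields the flat valley of
Example~\ref{ex:xor}.
\end{proof}

If identifying arguments of $\phi$ produces a non-zero coefficient at a paired
tuple, then $\phi$ already has one. So for a shift-closed language it is enough
to inspect the weighted relations given before taking the closure.

\begin{example}\label{ex:sat}
A clause on $k$ variables has a non-zero coefficient at every monomial, and the
not-all-equal predicate has one at every monomial of even degree. Thus
\textsc{Max-$k$-Sat}, \textsc{Min-$k$-Sat}, and \textsc{Max-$k$-NAE-Sat} have a
constant differential ratio for $k\leq 3$, while for $k\geq 4$ every constant
ratio is NP-hard.
\end{example}

\begin{example}
Consider multilinear polynomials of degree four on $\{-1,1\}^n$ whose quartic
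coefficients all have the same sign, the other coefficients being arbitrary. The
quartic monomial is not reversible, since no combination as in
Lemma~\ref{lem:rev} can cancel its contribution of degree four. Hence these
polynomials can be maximised within a constant differential ratio.
\end{example}

\begin{example}\label{ex:sum}
Let $D=\mathbb{Z}_q$ and $k\geq 2$, and let $\Gamma_{k,q}$ consist of the
indicator functions of the equations $x_1+\dots+x_k\equiv c\pmod q$ for
$c\in\mathbb{Z}_q$. When $k$ and $q$ are coprime, the ratio $1/q$ is obtained by
trying all uniform shifts of one assignment, cf.~\cite{ct24}.
\end{example}

Our last corollary classifies all the languages of Example~\ref{ex:sum}.

\begin{corollary}\label{cor:sum}
If $k$ is prime or coprime to $q$, then $\VCSP(\Gamma_{k,q})$ is approximable
within a positive constant. Otherwise, it is NP-hard to approximate within any
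positive constant.
\end{corollary}

\begin{proof}
The language is shift-closed, and the non-zero Fourier coefficients of an
equation are exactly those at the tuples $(\chi,\dots,\chi)$. Let $\chi$ have
order $p>1$. If the tuple is paired, then $k$ is a sum of two positive multiples
of $p$. Conversely, if $p$ divides $k$ and $k\geq 2p$, then parts of sizes $1$,
$p-1$, $1$, and $k-p-1$ show that it is paired. The orders of the characters are
the divisors of $q$. So, by Theorem~\ref{thm:fourier}, there is a flat valley
if, and only if, $k$ and $q$ have a common divisor $p$ with $1<p<k$. This
happens exactly when $k$ is composite and not coprime to $q$.
\end{proof}

\section{Conclusions}

Theorem~\ref{thm:main} determines which finite-valued constraint languages have
a constant differential ratio, but it does not give the best constant. Already
for $3$-CSP-$q$ there is a gap between our ratio $\Omega(q^{-3})$ and the upper
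bound $1/q$ that follows from~\cite{chan16}. Our methods also depend on all
values being finite, since independent noise does not respect hard constraints.
We leave both matters open.

\begin{problem}
What is the best differential ratio achievable in polynomial time for
$3$-CSP-$q$, as a function of $q$?
\end{problem}

\begin{problem}
Which languages with hard constraints have a constant differential ratio, when
the best and the worst value are taken over the feasible assignments?
\end{problem}

\end{document}
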